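\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\rC}{\mathrm C}
\newcommand{\rB}{\mathrm B}
\newcommand{\rS}{\mathrm S}
\newcommand{\rL}{\mathrm L}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\wsq}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{Elementary construction of the second motivic Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}
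\maketitle
\tableofcontents

\begin{abstract}
For a split, simple, simply connected group $G$ over $\Q$, Goncharov and Kislinskyi represented the second universal motivic Chern class by a cocycle on configurations of decorated flags. Their proof rests on the cluster structure of these configuration spaces. We give a short proof that uses no cluster theory.

We join decorated flags by paths, and assign to two paths a sum of cross-ratios in the Bloch group. The boundary of this sum is found by one calculation in $\SL_2$. This leads to formulas for all three components of a cocycle. The formulas are uniform in $G$, have integer coefficients, and satisfy the cocycle equations exactly, torsion included.
\end{abstract}

\section{Summary}

Throughout, $G$ is a simply connected simple group, split over $\Q$, with a maximal unipotent subgroup $U$. Points of $\cA=G/U$ are decorated flags; we call them just \emph{flags}. The main theorem of Goncharov and Kislinskyi \cite[Theorem 2.3]{GK} represents the class
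\[
c_2\in H^4(\rB G_\bullet,\Z_{\mathcal M}(2))
\]
by a cocycle $(\rC^{(1)},\rC^{(2)},\rC^{(3)})$ whose components depend on four, three and two flags. In their proof $\rC^{(2)}$ comes from a cluster on the space of triples of flags, and $\rC^{(1)}$ from a sequence of mutations realizing a flip. Both are supplied by the main results of Goncharov and Shen \cite{GS}.

\medskip
We replace this input by the following construction. The Bruhat decomposition joins two generic flags by a path. So three flags span a closed path $z$, the boundary of a triangle. An auxiliary flag $P$ assigns to $z$ a sum of wedge products $\rS(P,z)$. When $P$ moves to $P'$ along a path $\gamma$, this sum changes by the boundary of an explicit element of the Bloch group:
\begin{equation}\label{idea}
\rS(P',z)-\rS(P,z)=\delta\,\rL(\gamma,z).
\end{equation}
We set $\rC^{(2)}=\rS(P,z)$. To get $\rC^{(1)}$, we move the auxiliary flags of the four faces of a tetrahedron to a common flag, at which the contributions of the faces cancel. To find the residues of $\rC^{(2)}$, we move $P$ to an independent variable, after which the three sides of the triangle can be treated separately.

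\section{Introduction and main results}

\paragraph{1. Flags and their relative position.}
Fix a pinning of $G$. It provides a Cartan subgroup $H$, opposite unipotent subgroups $U,U^-$, and homomorphisms $\varphi_i:\SL_2\to G$ for the simple roots $\alpha_i$, $i\in I$. Put
\[
x_i(t)=\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
y_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
\alpha_i^\vee(t)=\varphi_i\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad
\bar s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
An element $w$ of the Weyl group is lifted to $\bar w\in G$ using any reduced word. The longest element is $w_0$, and its length is $N$. Since $G$ is simply connected, each $h\in H$ has coordinates $h_i$, defined by $h=\prod_i\alpha_i^\vee(h_i)$. The group $H$ acts on $\cA$ on the right.

The \emph{relative position} $\pos(gU,g'U)$ is the unique element $\bar wh$, $h\in H$, with $g^{-1}g'\in U\bar whU$. It is $G$-invariant. If $\pos(F,F')=\bar w_0h$, we call $F,F'$ \emph{opposite} and write $h(F,F')=h$. Opposite pairs form a dense open subset of $\cA^2$, which is identified with $G\times H$ by
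\begin{equation}\label{frame}
(F,F')=(gU,\ g\bar w_0hU).
\end{equation}
We write $g(F,F')$ for this $g$. The complement of this subset is the union of irreducible divisors $D_k$, $k\in I$. Here $D_k$ is the closure of the set of pairs with
\begin{equation}\label{theta}
\pos(F,F')=\overline{w_0s_k}\,\theta,\qquad \theta\in H.
\end{equation}

\paragraph{2. The Bloch complex.}
We follow the conventions of Suslin \cite{S}. Let $K$ be a field of characteristic zero. The group $\wsq K^\times$ is the quotient of $K^\times\otimes K^\times$ by all $x\otimes y+y\otimes x$. The group $\rB_2(K)$ has generators $\{x\}$, $x\in K\setminus\{0,1\}$, and relations
\[
\{x\}-\{y\}+\Bigl\{\frac yx\Bigr\}-\Bigl\{\frac{1-x^{-1}}{1-y^{-1}}\Bigr\}+\Bigl\{\frac{1-x}{1-y}\Bigr\}=0,\qquad x\ne y.
\]
We put $\{1\}=0$. The map $\delta:\rB_2(K)\to\wsq K^\times$, $\{x\}\mapsto(1-x)\wedge x$, has cokernel $K_2(K)$. Denote its kernel by $\beta_K$. Like \cite{GK}, we use the following theorem of Suslin \cite[Corollary 5.6]{S}; see also \cite[Section 3]{dJ}:
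\begin{equation}\label{suslin}
\text{the natural map }\ \beta_K\longrightarrow\beta_{K(t)}\ \text{ is an isomorphism.}
\end{equation}

For a smooth variety $X$ over $\Q$, let $X_d$ be the set of its irreducible subvarieties of codimension $d$. The weight two motivic complex $\Z_{\mathcal M}(X;2)$ occupies the degrees $1$ to $4$:
\begin{equation}\label{complex}
\rB_2(\Q(X))\xrightarrow{\ \delta\ }\wsq\Q(X)^\times\xrightarrow{\ \res\ }\bigoplus_{D\in X_1}\Q(D)^\times\xrightarrow{\ \dv\ }\bigoplus_{X_2}\Z .
\end{equation}
If $f,g$ have orders $m,n$ along $D$, then $\res_D(f\wedge g)=(-1)^{mn}(f^n/g^m)|_D$.

The cohomology of (\ref{complex}) in degree $3$ is $H^1(X,\underline K_2)$. The regulator maps it to $H^3(X(\CC),\Z(2))$. In terms of currents, it sends a pair $(D,f)$ to $2\pi i\, d\log f$, supported on $D(\CC)$.

\paragraph{3. The component $\rC^{(3)}$.}
Let $Q$ be the Weyl-invariant quadratic form on the coroot lattice which equals $1$ on the short coroots. Brylinski and Deligne \cite[Section 4]{BD} identified $H^1(G,\underline K_2)$, functorially in $G$, with the group $\Z Q$ of invariant integral quadratic forms. Let $\xi$ be the generator corresponding to $Q$. For $\SL_2=\{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\}$ it is the class of the pair $(\{c=0\},a)$; this fixes the sign. We need these facts only to say what $c_2$ is and to recognize it.

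Put $d_i=Q(\alpha_i^\vee)$, and let $C_{ij}$ be the Cartan matrix, so that $\alpha_i(h)=\prod_jh_j^{C_{ij}}$. The matrix $d_iC_{ij}$ is symmetric, with even diagonal. So we can fix integers $q_{ij}$ such that
\begin{equation}\label{q}
q_{ij}+q_{ji}=d_iC_{ij},\qquad\text{and in particular}\quad q_{ii}=d_i.
\end{equation}
Define characters $\chi_k(h)=\prod_jh_j^{q_{kj}}$. Using the element $\theta$ from (\ref{theta}), set
\begin{equation}\label{C3}
\rC^{(3)}:=\sum_{k\in I}(D_k,f_k),\qquad f_k:=(-1)^{d_k}\chi_k(\theta).
\end{equation}
This element is $G$-invariant. We also view it on $G=G\backslash G^2$, by means of $g\mapsto(U,gU)$.

\begin{theorem}\label{T1}
One has $\dv\rC^{(3)}=0$, and the class of $\rC^{(3)}$ in $H^1(G,\underline K_2)$ is the generator $\xi$. Its regulator generates $H^3(G(\CC),\Z(2))\cong\Z$.
\end{theorem}

\paragraph{4. The cocycle.}
Let $\cK_n=\Q(\cA^n)^G$ be the function field of $\Conf_n(\cA)=G\backslash\cA^n$. Residues and divisors are computed on $\cA^n$. We number the flags of a configuration from $0$. Let $\pi_m$ be the map which forgets the flag $F_m$, and put $s^*=\sum_m(-1)^m\pi_m^*$. Then $s^*s^*=0$.

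A triple $\rC^\bullet=(\rC^{(1)},\rC^{(2)},\rC^{(3)})$ with $\rC^{(1)}\in\rB_2(\cK_4)$ and $\rC^{(2)}\in\wsq\cK_3^\times$ is a \emph{cocycle} if
\begin{equation}\label{cocycle}
s^*\rC^{(1)}=0,\qquad\delta\rC^{(1)}=s^*\rC^{(2)},\qquad\res\rC^{(2)}=s^*\rC^{(3)},\qquad\dv\rC^{(3)}=0.
\end{equation}
Its pull-back under the maps $G^n\to\cA^n$ is then a $4$-cocycle of $\Z_{\mathcal M}(\rB G_\bullet;2)$, where $\rB G_n=G\backslash G^{n+1}$. The transgression of this $4$-cocycle is the class of $\rC^{(3)}$ in $H^1(G,\underline K_2)$. As in \cite[Section 1]{GK}, the cocycle \emph{represents $c_2$} when its transgression is $\xi$.

\begin{theorem}\label{T2}
Formulas (\ref{C1}), (\ref{C2}) and (\ref{C3}) define a cocycle $\rC^\bullet$ with integer coefficients. Its pull-back to $\rB G_\bullet$ represents the second motivic Chern class $c_2$.
\end{theorem}

These are integral versions of Theorems 2.1 and 2.3 of \cite{GK}, where the last two components have coefficients in $\Z[\frac12]$ and the equations are checked up to torsion. Besides the results quoted above, the proof uses only the Bruhat decomposition and calculations in $\SL_2$.

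\paragraph{5. Earlier work.}
For $\SL_m$, a cocycle was found by Goncharov \cite{G93}. The only earlier construction for general $G$ that we know is that of \cite{GK}. The cluster structures behind it were developed in \cite{Z}, \cite{Le} and, in full generality, in \cite{GS}. We borrow three steps from \cite{GK}: applying (\ref{suslin}) to configuration spaces, computing the residue along $D_k$ with a reduced word that ends in $k$, and the argument for Corollary \ref{divzero}.

Paths of flags are standard; see \cite{GS}, \cite{SW}, \cite{GLS}. Lemma \ref{square} has several known relatives. Its group-theoretic part is a form of the identity for generalized minors in \cite[Theorem 1.17]{FZ}. In cluster language it describes the effect of one mutation, as in \cite[Proposition 6.3]{FG}. Its analogue for $2$-forms is the invariance under the move (B1) in \cite[Section 4]{GLS}. The idea of comparing a step on the left with a step on the right, and finding a Steinberg relation, goes back to Matsumoto \cite{M}.

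What we add is the pairing of a \emph{closed} path with an \emph{auxiliary} flag. In \cite{GK} one side of a triangle is paired with the opposite vertex, and the clusters attached to different vertices must then be related by mutations. Here no such comparison is needed, and Lemma \ref{square} suffices.

\section{An illustration: the group $\SL_2$}\label{sl2}

Here a flag is a non-zero vector in a plane with an area form $\Delta$, and $h(P,F)=\Delta(P,F)$. Call $(F,F')$ an edge if $\Delta(F,F')=1$, or if the two vectors are proportional. Two independent vectors are joined by the path $F\to F'/\Delta(F,F')\to F'$.

Take two edges $(P,P')$ and $(F,F')$ of area $1$ in general position, and put
\[
a=\Delta(P,F),\quad b=\Delta(P,F'),\quad a'=\Delta(P',F),\quad b'=\Delta(P',F'),\qquad r=\frac{a'b}{ab'}.
\]
The Pl\"ucker relation $ab'-a'b=1$ says that $1-r=1/(ab')$. Hence $\delta\{r\}=r\wedge b'-a\wedge r$, which can be rewritten as
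\[
\delta\{r\}=\Bigl(a'\wedge\frac{b'}{a'}-a\wedge\frac ba\Bigr)-\Bigl(\frac{b'}b\wedge b'-\frac{a'}a\wedge a'\Bigr).
\]
When $(F,F')$ runs over a closed path, the second bracket sums to zero. What remains is (\ref{idea}). The next section repeats this calculation for any $G$.

We record one period for later use. The subgroup $\mathrm{SU}(2)$ meets the divisor $\{c=0\}$ transversally, along the circle of diagonal matrices. So, with a suitable orientation of $\mathrm{SU}(2)$, the current attached to $(\{c=0\},\pm a)$ has period
\begin{equation}\label{period}
2\pi i\oint_{|a|=1}d\log a=(2\pi i)^2.
\end{equation}

\section{Paths of flags and their pairing}\label{paths}

In this section $K$ is any field of characteristic zero, and flags are points of $\cA(K)=G(K)/U(K)$. We use two identities, which are checked by multiplying $2\times2$ matrices:
\begin{equation}\label{gauss}
x_i(t)\bar s_i=y_i(1/t)\,\alpha_i^\vee(t)\,x_i(-1/t),\qquad
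\bar s_i^{-1}y_i(u)=y_i(-1/u)\,\alpha_i^\vee(u)\,x_i(1/u).
\end{equation}

\paragraph{1. Paths.}
An \emph{edge} is an ordered pair of flags $(F,F')$ whose relative position is either some $\bar s_i$ (an edge \emph{of type $i$}) or an element of $H$ (a \emph{toric} edge). Thus the edges from $gU$ lead to the flags $gx_i(t)\bar s_iU$ and $ghU$.

A \emph{chain} is an element of the free abelian group on the edges. Put $\partial(F,F')=(F')-(F)$. A \emph{cycle} is a chain $z$ with $\partial z=0$. A flag is \emph{opposite to a chain} if it is opposite to all its vertices. Two chains are \emph{opposite} if each vertex of one is opposite to the other.

Fix a reduced word $(i_1,\dots,i_N)$ for $w_0$. By the Bruhat decomposition, the map
\begin{equation}\label{param}
(t_1,\dots,t_N;h)\longmapsto g\,x_{i_1}(t_1)\bar s_{i_1}\cdots x_{i_N}(t_N)\bar s_{i_N}\,hU
\end{equation}
identifies $\mathbb A^N\times H$ with the open set of flags opposite to $gU$. So opposite flags $F,F'$ are joined by a unique path made of edges of types $i_1,\dots,i_N$, followed by a toric edge. Let $\gamma(F,F')$ be the sum of its edges. With $g=g(F,F')$, its vertices are
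\begin{equation}\label{vertices}
F=gU,\quad g\bar s_{i_1}U,\quad g\bar s_{i_1}\bar s_{i_2}U,\quad\dots,\quad g\bar w_0U,\quad F'.
\end{equation}
They depend regularly and $G$-equivariantly on the opposite pair.

\begin{lemma}\label{generic}
Let $P$ be opposite to a chain $z$. Then for all $R$ in a dense open subset of $\cA_K$, the path $\gamma(P,R)$ is defined and is opposite to $z$.
\end{lemma}

\begin{proof}
The condition is open in the coordinates (\ref{param}), so it is enough to find one such $R$. If $gU$ is opposite to $z$, then so is $gx_i(t)\bar s_iU=gy_i(1/t)\alpha_i^\vee(t)U$ for all but finitely many $t$. So we can choose $t_1,\dots,t_N$ one after another, and take any $h$.
\end{proof}

\paragraph{2. The pairings $\rS$ and $\rL$.}
For $a,b\in H(K)$ put
\[
\langle a,b\rangle:=\sum_{i,j}q_{ij}\,a_i\wedge b_j\in\wsq K^\times .
\]
This bracket is a homomorphism in each argument. By (\ref{q}),
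\begin{equation}\label{bracket}
\begin{gathered}
\langle\alpha_i^\vee(x),h\rangle=x\wedge\chi_i(h),\qquad \chi_i(\alpha_i^\vee(y))=y^{d_i},\\
\langle\alpha_i^\vee(x),h\rangle-\langle h,\alpha_i^\vee(x)\rangle=d_i\cdot x\wedge\alpha_i(h).
\end{gathered}
\end{equation}

\begin{definition}
For an edge $e=(F,F')$ and a flag $P$ opposite to it, set
\[
\rS(P,e):=\langle a,\,b/a\rangle\in\wsq K^\times,\qquad a=h(P,F),\quad b=h(P,F').
\]
For an edge $p=(P,P')$ opposite to $e$, put also $a'=h(P',F)$, $b'=h(P',F')$, and set
\[
\rL(p,e):=\sum_{i\in I}d_i\{r_i\}\in\rB_2(K),\qquad r=\frac{a'b}{ab'}\in H(K).
\]
Both pairings are extended additively in each argument.
\end{definition}

The pairings are $G$-invariant, since they depend only on relative positions.

\begin{lemma}\label{square}
For opposite edges $p$ and $e$, one has $\delta\,\rL(p,e)=\langle r,b'\rangle-\langle a,r\rangle$.
\end{lemma}

\begin{proof}
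For $\eta\in H$ we have $h(P,F\eta)=h(P,F)\eta$ and $h(P\eta,F)=w_0(\eta)^{-1}h(P,F)$. So if one of the edges is toric, then $r=1$ and both sides vanish.

Now let $e$ have type $i$ and let $p$ have type $j^*$, where $\alpha_{j^*}=-w_0\alpha_j$. By (\ref{frame}) we may assume that $P=\bar w_0^{-1}U$ and $F=aU$. A flag $gU$ is then opposite to $P$ exactly when $g\in U^-HU$. In this case $h(P,gU)$ is the middle factor of $g$, which we denote by $[g]$.

Conjugation by $\bar w_0^{-1}$ takes the subgroup $x_{j^*}(K)$ to $y_j(K)$. It takes $\bar s_{j^*}$ to $\bar s_j$, because $\bar s_{j^*}\,\overline{w_0s_j}=\bar w_0=\overline{w_0s_j}\,\bar s_j$. Therefore, for some $t,u\in K$,
\[
F'=a\nu U,\qquad P'=\mu^{-1}P,\qquad\text{where}\quad \nu=x_i(t)\bar s_i,\quad \mu=\bar s_j^{-1}y_j(u).
\]
Thus $b=[a\nu]$, $a'=[\mu a]$ and $b'=[\mu a\nu]$. Since $b$ and $a'$ are defined, $t$ and $u$ are non-zero. By (\ref{gauss}),
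\[
b=a\,\alpha_i^\vee(t),\qquad a'=\alpha_j^\vee(u)\,a,\qquad
b'=\alpha_j^\vee(u)\,\bigl[x_j(1/u)\,a\,y_i(1/t)\bigr]\,\alpha_i^\vee(t).
\]
Moving $a$ to the right inside the bracket, we get
\[
r^{-1}=\Bigl[x_j\Bigl(\frac1u\Bigr)\,y_i\Bigl(\frac1{t\,\alpha_i(a)}\Bigr)\Bigr].
\]
If $i\ne j$, the two factors commute, and again $r=1$.

If $i=j$, put $Y=tu\,\alpha_i(a)$. Multiplying in $\SL_2$, we find $r=\alpha_i^\vee(X)$ with $X^{-1}=1+Y^{-1}$, that is, $1-X=X/Y$. Moreover $b'=a\,\alpha_i^\vee(tu/X)$. So (\ref{bracket}) gives
\[
\langle r,b'\rangle-\langle a,r\rangle
=d_i\cdot X\wedge\frac{tu}X+d_i\cdot X\wedge\alpha_i(a)
=d_i\cdot X\wedge\frac YX=d_i\cdot(1-X)\wedge X.\qedhere
\]
\end{proof}

\paragraph{3. Moving the auxiliary flag.}
We can now prove (\ref{idea}).

\begin{proposition}\label{move}
Let $z$ be a cycle.

i) If $\gamma$ is a chain opposite to $z$, then $\delta\,\rL(\gamma,z)=\rS(\partial\gamma,z)$.

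ii) The class of $\rS(P,z)$ in $K_2(K)$ is the same for all flags $P$ opposite to $z$.
\end{proposition}

\begin{proof}
i) We may assume that $\gamma$ is a single edge $p=(P,P')$. For a vertex $F$ of $z$, put
\[
T(F)=\langle h(P',F)/h(P,F),\ h(P',F)\rangle .
\]
For each edge $e=(F,F')$ of $z$ we have
\begin{align*}
\rS(P',e)-\rS(P,e)-T(F')+T(F)
&=\langle a',b'/a'\rangle-\langle a,b/a\rangle-\langle b'/b,b'\rangle+\langle a'/a,a'\rangle\\
&=\langle a'b/b',\,b'\rangle-\langle a,\,a'b/a\rangle\\
&=\langle ra,b'\rangle-\langle a,rb'\rangle=\langle r,b'\rangle-\langle a,r\rangle .
\end{align*}
By Lemma \ref{square} this equals $\delta\,\rL(p,e)$. Now sum over $z$. The terms with $T$ cancel, since $\partial z=0$.

ii) Given $P$ and $P'$, choose $R$ which satisfies Lemma \ref{generic} for both. Apply i) to $\gamma(P,R)-\gamma(P',R)$.
\end{proof}

\section{Construction of $\rC^{(1)}$ and $\rC^{(2)}$}\label{construction}

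\paragraph{1. Equivariant flags.}
Let $(F_0,\dots,F_{n-1})$ be the generic point of $\cA^n$, $n\ge2$, and put $g_{01}=g(F_0,F_1)$. By (\ref{frame}), an open subset of $\cA^n$ is $G\times H\times\cA^{n-2}$, with $G$ acting on the first factor only. So $\cK_n=\Q(H\times\cA^{n-2})$, which is purely transcendental over $\Q$.

An \emph{equivariant flag} is a $G$-equivariant rational map $E:\cA^n\dashrightarrow\cA$. The assignment $E\mapsto g_{01}^{-1}E$ identifies equivariant flags with $\cA(\cK_n)$ and preserves relative positions. Hence Section \ref{paths} applies to equivariant flags, with $K=\cK_n$. The pull-backs $\pi_m^*$ act on equivariant flags, and they commute with $\gamma$, $\rS$ and $\rL$.

The set $\cA(\Q)$ contains $U^-(\Q)H(\Q)$, so it is Zariski dense in $\cA_{\cK_n}$. Therefore any non-empty open condition on an equivariant flag is satisfied by some flag $g_{01}E_*$ with $E_*\in\cA(\Q)$.

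\paragraph{2. The element $\rC^{(2)}$.}
For $n=3$ consider the cycle
\[
z=z(F_0,F_1,F_2):=\gamma(F_1,F_2)-\gamma(F_0,F_2)+\gamma(F_0,F_1).
\]
Choose $P_*\in\cA(\Q)$ such that $P:=g_{01}P_*$ is opposite to $z$. We define
\begin{equation}\label{C2}
\rC^{(2)}:=\rS(P,z)\in\wsq\cK_3^\times .
\end{equation}

\paragraph{3. The element $\rC^{(1)}$.}
For $n=4$ put $z_m=\pi_m^*z$ and $P_m=\pi_m^*P$, where $m=0,\dots,3$. Since $z=s^*\gamma(F_0,F_1)$, we have $\sum(-1)^mz_m=0$. By Lemma \ref{generic} we can choose $R=g_{01}R_*$, with $R_*\in\cA(\Q)$, such that $\gamma(P_m,R)$ is opposite to $z_m$ for each $m$. Set
\[
\widetilde\rC:=-\sum_{m=0}^3(-1)^m\,\rL\bigl(\gamma(P_m,R),z_m\bigr)\in\rB_2(\cK_4).
\]
By the proof of Lemma \ref{square}, this is a sum of at most $12N^2$ terms $\pm d_i\{X\}$. Proposition \ref{move} gives
\begin{equation}\label{dC}
\delta\widetilde\rC=\sum_m(-1)^m\,\rS(P_m,z_m)-\rS\Bigl(R,\sum_m(-1)^mz_m\Bigr)=s^*\rC^{(2)}.
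\end{equation}
Hence $\delta s^*\widetilde\rC=s^*s^*\rC^{(2)}=0$. By (\ref{suslin}), the element $s^*\widetilde\rC\in\beta_{\cK_5}$ is a constant $\kappa\in\beta_\Q$. We define
\begin{equation}\label{C1}
\rC^{(1)}:=\widetilde\rC-\kappa .
\end{equation}
For general $P_*$ and $R_*$ the constant is zero, see Section \ref{conclusion}, but we do not need this.

\begin{proposition}\label{first}
One has $\delta\rC^{(1)}=s^*\rC^{(2)}$ and $s^*\rC^{(1)}=0$.
\end{proposition}

\begin{proof}
The first equation follows from (\ref{dC}), as $\delta\kappa=0$. On $\rB_2(\cK_4)$ the operator $s^*$ is an alternating sum of five pull-backs. So $s^*\kappa=\kappa$, which gives the second equation.
\end{proof}

\section{The residues of $\rC^{(2)}$}

\begin{theorem}\label{residue}
One has $\res\rC^{(2)}=s^*\rC^{(3)}$.
\end{theorem}

\begin{corollary}\label{divzero}
One has $\dv\rC^{(3)}=0$.
\end{corollary}

\begin{proof}
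By the theorem, $s^*\dv\rC^{(3)}=\dv\res\rC^{(2)}=0$. Suppose that $V\subset\cA^2$ is a component of $\dv\rC^{(3)}$. It is $G$-invariant, so it projects onto each factor. Hence both $\pi_0$ and $\pi_1$ map $\pi_2^{-1}V=V\times\cA$ onto $\cA^2$. So $\pi_2^{-1}V$ occurs in $\pi_2^*\dv\rC^{(3)}$, but in neither of the other two pull-backs. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residue}]
Let $Z$ be an independent flag, that is, the generic point of an extra factor $\cA$. It is opposite to every flag which depends only on the $F_m$. Moreover, if such a flag $E$ is regular at the generic point of a divisor $D\subset\cA^n$, then the coordinates of $h(Z,E)$ are units at the generic point of $\cA\times D$. Consequently:
\begin{equation}\label{regular}
\text{if both ends of an edge $e$ are regular along $D$, then }\ \res_{\cA\times D}\rS(Z,e)=1.
\end{equation}
Put $\omega:=\rS(Z,\gamma(F_0,F_1))\in\wsq\Q(\cA\times\cA^2)^\times$.

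\medskip\noindent
\textbf{1.} \emph{Reduction to one side of the triangle.}
By Proposition \ref{move}, the elements $\rC^{(2)}=\rS(P,z)$ and $\rS(Z,z)=\sum(-1)^m\pi_m^*\omega$ have the same class in $K_2(\Q(\cA\times\cA^3))$. So for an irreducible divisor $D\subset\cA^3$, we can compute $\res_D\rC^{(2)}$ as the residue of $\sum(-1)^m\pi_m^*\omega$ along $\cA\times D$.

The vertices (\ref{vertices}) are regular on opposite pairs. So by (\ref{regular}), the term $\pi_m^*\omega$ contributes only when $D=\pi_m^{-1}D_k$ for some $k$. It remains to prove that
\begin{equation}\label{goal}
\res_{\cA\times D_k}\omega=f_k .
\end{equation}

\medskip\noindent
\textbf{2.} \emph{Changing the reduced word.}
By (\ref{vertices}), passing to another reduced word adds to $\gamma(F_0,F_1)$ a cycle $g_{01}\zeta$, where $\zeta$ is a cycle with vertices in $\cA(\Q)$. Pick $E\in\cA(\Q)$ opposite to $\zeta$. By Proposition \ref{move}, the element $\rS(Z,g_{01}\zeta)$ has the same class in $K_2$ as
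\[
\rS(g_{01}E,g_{01}\zeta)=\rS(E,\zeta)\in\wsq\Q^\times .
\]
So it has no residues. In proving (\ref{goal}) we may therefore assume that $i_N=k$. Put $v=w_0s_k=s_{i_1}\cdots s_{i_{N-1}}$.

\medskip\noindent
\textbf{3.} \emph{A chart along $D_k$.}
The element $v$ makes every negative root positive, except $-\alpha_k$. Hence a point of the open set $\bar vU^-HU/U\subset\cA$ is uniquely written as $u\bar v\,y_k(\varepsilon)\,\theta U$, with $u\in U\cap\bar vU^-\bar v^{-1}$, $\varepsilon\in\mathbb A^1$ and $\theta\in H$. Combine this with a local section of $G\to\cA$. We get an open subset of $\cA^2$ on which
\begin{equation}\label{chart}
F_0=gU,\qquad F_1=g\bar v\,y_k(\varepsilon)\,\theta U,
\end{equation}
where $g\in G$ and $\theta\in H$ are regular, and $\varepsilon$ is a coordinate.

For $\varepsilon=0$ the relative position is $\bar v\theta$, as in (\ref{theta}). For $\varepsilon\ne0$, identity (\ref{gauss}) gives
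\[
F_1=g\bar v\,x_k(1/\varepsilon)\bar s_k\,hU,\qquad h=\alpha_k^\vee(\varepsilon)\,\theta .
\]
This is (\ref{param}) with the parameters $(0,\dots,0,1/\varepsilon;h)$. So $D_k$ has the local equation $\varepsilon=0$, and the vertices of $\gamma(F_0,F_1)$ are
\[
E_m=g\bar s_{i_1}\cdots\bar s_{i_m}U\quad(0\le m<N),\qquad E_N=F_1h^{-1},\qquad F_1 .
\]
All of them except $E_N$ are regular along $D_k$. By (\ref{regular}), only the last two edges contribute to (\ref{goal}).

\medskip\noindent
\textbf{4.} \emph{The last two edges.}
Put $a=h(Z,E_{N-1})$ and $b=h(Z,F_1)$, so that $h(Z,E_N)=b/h$. These two edges contribute
\[
\Bigl\langle a,\frac b{ah}\Bigr\rangle+\Bigl\langle\frac bh,h\Bigr\rangle
=\Bigl\langle a,\frac ba\Bigr\rangle+\Bigl\langle\frac b{a\theta},h\Bigr\rangle-\langle\alpha_k^\vee(\varepsilon),h\rangle .
\]
The first term on the right involves only units, so it has no residue. For $\varepsilon=0$ we have $F_1=E_{N-1}\theta$, and hence $b/(a\theta)=1$. So the second term has no residue either. By (\ref{bracket}), the last term is
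\[
-\langle\alpha_k^\vee(\varepsilon),h\rangle=\bigl(\varepsilon^{d_k}\chi_k(\theta)\bigr)\wedge\varepsilon .
\]
Its residue is $(-1)^{d_k}\chi_k(\theta)=f_k$. This proves (\ref{goal}).
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

By Corollary \ref{divzero}, the element $\rC^{(3)}$ defines a class $n\xi\in H^1(G,\underline K_2)$, with $n\in\Z$. We find $n$ by computing one period.

Pick $k$ with $d_k=1$. Then $\varphi_k^*\xi$ is the generator for $\SL_2$. By (\ref{period}), the regulator of $\xi$ has period $(2\pi i)^2$ over $\varphi_k(\mathrm{SU}(2))$. Put $v=w_0s_k$. Since $G(\CC)$ is connected, $\varphi_k$ is homotopic to the map
\[
\iota:\SL_2\longrightarrow G,\qquad\sigma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\longmapsto\bar v\,\varphi_k(\sigma).
\]
If $c\ne0$, then $\iota(\sigma)$ lies in the open Bruhat cell. If $a\ne0$, then $\iota(\sigma)U=\bar v\,y_k(c/a)\,\alpha_k^\vee(a)U$. This is (\ref{chart}) with $\varepsilon=c/a$ and $\theta=\alpha_k^\vee(a)$. So $\iota$ meets the support of $\rC^{(3)}$ only in the Bruhat cell of $v$, it does so transversally, and
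\[
\iota^*\rC^{(3)}=(\{c=0\},-a).
\]
By (\ref{period}), the regulator of $\rC^{(3)}$ also has period $(2\pi i)^2$. Hence $n=1$. A class with this period is indivisible in $H^3(G(\CC),\Z(2))\cong\Z$, so it is a generator. This proves Theorem \ref{T1}.

\medskip
The four equations (\ref{cocycle}) are given by Proposition \ref{first}, Theorem \ref{residue} and Corollary \ref{divzero}. By Theorem \ref{T1}, the transgression of the resulting cocycle is $\xi$. This proves Theorem \ref{T2}.\qed

\section{Paths and clusters: concluding remarks}\label{conclusion}

\paragraph{1. The constant $\kappa$ vanishes for general choices.}
For six generic flags, consider
\[
\rL\bigl(z(E_0,E_1,E_2),\ z(F_0,F_1,F_2)\bigr)\in\rB_2(\Q(\cA^6)).
\]
By Proposition \ref{move} it is killed by $\delta$, so by (\ref{suslin}) it equals a constant $\lambda\in\beta_\Q$. This equality uses finitely many five-term relations, so it holds at all points of a dense open subset of $\cA^6$.

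Let $Z$ be an independent flag. For each $m$, the six flags $(P_m,R,Z,\pi_m(F_0,\dots,F_3))$ depend dominantly on $(P_*,R_*,Z,F_0,\dots,F_3)$. So for all rational $(P_*,R_*)$ in a dense open subset of $\cA^2$,
\[
\rL(\gamma(P_m,R),z_m)=\lambda+\rL(\gamma(P_m,Z),z_m)-\rL(\gamma(R,Z),z_m),\qquad m=0,\dots,3.
\]
In the alternating sum over $m$, the first and the last terms on the right disappear. Thus $\widetilde\rC=-s^*\rL(\gamma(P,Z),z)$ over $\Q(\cA\times\cA^4)$, and so $s^*\widetilde\rC=0$ over $\Q(\cA\times\cA^5)$. By the injectivity in (\ref{suslin}), $\kappa=0$. For such choices $\rC^{(1)}$ is just the sum $\widetilde\rC$.

\paragraph{2. The half-integral form of $\rC^{(3)}$.}
Let $h=h(F_0,F_1)$. In the chart (\ref{chart}) we have $h=\alpha_k^\vee(\varepsilon)\theta$. So (\ref{bracket}) gives $\res_{D_k}\langle h,h\rangle=\pm\alpha_k(\theta)^{d_k}\chi_k(\theta)^{-2}$. After inverting $2$,
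\[
\rC^{(3)}+\tfrac12\res\langle h,h\rangle=\sum_{k\in I}d_k\cdot\Bigl(D_k,\ \theta_k\prod_{j\ne k}\theta_j^{C_{kj}/2}\Bigr).
\]
The right-hand side is the third component of the cluster cocycle, in the form given in \cite[Section 7]{GK}. So Theorem \ref{T1} shows that it too is a cocycle representing $\xi$. The half-integers arise from taking the symmetric solution of (\ref{q}).

\paragraph{3. What clusters add.}
Our $\rC^{(1)}$ and $\rC^{(2)}$ are not the cluster representatives of \cite{GK}, and the functions entering them are not coordinate systems. The present argument therefore gives neither the cluster structure of \cite{GS} nor the quantum deformation in \cite[Section 9]{GK}. It shows that neither is needed for an explicit cocycle representing $c_2$.

\end{document}
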